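\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbf{K}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Lab}{\mathbf{L}}
\newcommand{\Ctwo}{\ensuremath{\mathcal{C}^2}}
\newcommand{\Ninf}{\mathbb{N}_\infty}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\Good}{\mathrm{Good}}
\newcommand{\NTwo}{\textsc{N2ExpTime}}
\newcommand{\STwo}{\ensuremath{\Sigma_2^{\mathrm{2EXP}}}}
\newcommand{\ALCK}{\ensuremath{\mathcal{ALCK}_{\mathcal{NF}}}}
\newcommand{\SROIQ}{\ensuremath{\mathcal{SROIQ}}}

\title{Minimal Knowledge of Nameless Things:\\
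Decidable Default and Epistemic Reasoning for Ontology Languages\\
via Monodic MKNF over Counting Two-Variable Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The logic of minimal knowledge and negation as failure (MKNF) adds defaults, integrity constraints and epistemic queries to ontologies. Existing decision procedures either confine these features to named individuals or impose strong syntactic conditions.

We show that monodicity suffices for decidability. MKNF over \Ctwo, the two-variable fragment with counting, is decidable when each modal operator governs at most one free variable. Satisfiability is complete for \STwo, the second level of the weak doubly exponential hierarchy. For open default theories and for autoepistemic sentences it is \NTwo-complete. The proof uses the closure of maximal sets of worlds under type-preserving permutations, which turns their maximality into a statement of Presburger arithmetic.

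As a consequence, the description logic \SROIQ{} behind OWL~2 remains decidable when the MKNF operators are applied freely to concepts. Applying them to roles is different: we prove that the unrestricted logic \ALCK{} of Donini, Nardi and Rosati is undecidable, already with one role name.
\end{abstract}

\section{Introduction}

Ontology languages are monotonic, but much of the knowledge they are asked to represent is not. A hospital ontology may need to say that a nurse is on duty unless something speaks against it. In the logic of minimal knowledge and negation as failure, or MKNF \citep{lifschitz}, this is written as
\[
\K\mathit{Nurse}\sqcap\neg\A\neg\mathit{Duty}\sqsubseteq\K\mathit{Duty},
\]
where $\K$ reads ``it is known that'' and $\A$ reads ``it is assumed that''. The axiom should apply to all known nurses, whether or not the ontology names them. It should also interact properly with counting constraints, such as the requirement that nurses work in pairs.

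Unnamed individuals have long been the obstacle to such reasoning in description logics (DLs). \citet{bh} showed that treating open defaults by Skolemisation leads to undecidability, and therefore applied defaults to named individuals only. \citet{dnr} introduced \ALCK, which extends $\mathcal{ALC}$ by $\K$ and $\A$ on concepts and roles. Their decision procedure covers a special class of knowledge bases, called subjectively quantified and simple. The hybrid knowledge bases of \citet{mr} admit expressive DLs, but secure decidability by restricting rules to named individuals. Open defaults with one free variable are decidable over monadic languages under domain closure \citep{km}, a setting without roles. This limitation of default and epistemic DLs was a main motivation for turning to circumscription \citep{blw}.

Two questions have, to our knowledge, remained open. Is unrestricted \ALCK{} decidable? And can $\K$ and $\A$ act on arbitrary individuals in a decidable logic as expressive as OWL?

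We answer the first question negatively and the second positively. Our starting point is the \emph{permutational closure} of \citet{gr}, developed for monodic S5 over \Ctwo. They observed that a set of worlds may be closed under all permutations of elements that satisfy the same modal formulae, after which one witness serves a whole type of elements. \citet{ahkmw} obtain related results through multisets of types. Both works concern monotonic logics, where closure is a convenient normal form. In MKNF every model is closed in this way, and every larger set of worlds that refutes maximality can be taken to be closed too. Hence the comparison of two sets of worlds depends only on finitely many cardinalities. The resulting use of arithmetic is closest to work on circumscription with unary minimised predicates \citep{bflsw,lm}. There, single interpretations are compared, whereas we must compare infinite sets of them.

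After the preliminaries in Section~\ref{sec:prelim}, Section~\ref{sec:sat} translates monodic MKNF over \Ctwo{} into Presburger arithmetic and derives the upper bounds. Section~\ref{sec:dl} applies the translation to \SROIQ, with or without unique names. Section~\ref{sec:hard} proves matching lower bounds and the undecidability of \ALCK. Two technical constructions are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Minimal Knowledge and Negation as Failure}

We follow the semantics of \citet{lifschitz} in the notation of \citet{dnr}.

\begin{definition}
Fix a countably infinite set $\Delta$ of \emph{names}, and a finite signature of unary predicates, binary predicates and constants. Constants are elements of $\Delta$. \emph{Formulae} are given by
\[
\phi ::= P(t)\mid R(t,t')\mid t=t'\mid\neg\phi\mid\phi\wedge\phi\mid\exists^{\geq k}z.\phi\mid\K\phi\mid\A\phi,
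\]
where $z\in\{x,y\}$, the terms $t,t'$ are $x$, $y$ or constants, and $k\geq1$ is written in unary. Other connectives and quantifiers are the usual abbreviations. A formula is
\begin{itemize}
\item \emph{objective} if it contains neither $\K$ nor $\A$,
\item \emph{monodic} if every subformula $\K\psi$ or $\A\psi$ has at most one free variable,
\item \emph{flat} if every atom is in the scope of exactly one modal operator,
\item \emph{autoepistemic} if it does not contain $\K$.
\end{itemize}
\end{definition}

\begin{definition}
A \emph{world} is an interpretation of the predicates over $\Delta$. Constants denote themselves and equality is identity. Let $I$ be a world and let $M,N$ be non-empty sets of worlds. Under a variable assignment, atoms are evaluated in $I$, connectives and quantifiers as usual, and
\begin{align*}
(I,M,N)\models\K\psi &\quad\text{iff}\quad (J,M,N)\models\psi\text{ for all }J\in M,\\
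(I,M,N)\models\A\psi &\quad\text{iff}\quad (J,M,N)\models\psi\text{ for all }J\in N.
\end{align*}
For a sentence $\phi$, write $(M,N)\models\phi$ if $(I,M,N)\models\phi$ for all $I\in M$. A non-empty set $M$ is an \emph{MKNF model} of $\phi$ if $(M,M)\models\phi$ and there is no $M'\supsetneq M$ with $(M',M)\models\phi$. We call $\phi$ \emph{satisfiable} if it has an MKNF model. It \emph{entails} $\psi$ if $(M,M)\models\psi$ for all its MKNF models $M$.
\end{definition}

Two classical formalisms are special cases. An \emph{open default theory} consists of an objective sentence $\omega$ and defaults $\alpha(x):\beta(x)/\gamma(x)$ with objective components. As in \citet{dnr}, it is read as the flat monodic sentence
\[
\K\omega\wedge\bigwedge\forall x.(\K\alpha\wedge\neg\A\neg\beta\to\K\gamma).
\]
The MKNF models of an autoepistemic sentence $\phi$ are the non-empty solutions of $M=\{I\mid(I,M,M)\models\phi\}$. This is the only-knowing semantics of \citet{levesque}, with quantifying-in.

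Entailment needs no separate treatment.

\begin{lemma}\label{lem:ent}
Let $\psi^{\A}$ result from $\psi$ by replacing every $\K$ with $\A$. Then $\phi$ entails $\psi$ iff $\phi\wedge\neg\A\psi^{\A}$ is unsatisfiable.
\end{lemma}
\begin{proof}
The truth of $\neg\A\psi^{\A}$ in $(I,M',M)$ depends only on $M$, and means $(M,M)\not\models\psi$. So the MKNF models of the conjunction are exactly the MKNF models of $\phi$ that falsify $\psi$.
\end{proof}

\subsection{Profiles and Arithmetic}

Throughout, ``exponential'' means $2^{p(n)}$ for a polynomial $p$. The class \STwo{} consists of the languages accepted in doubly exponential time by alternating machines with one existential phase followed by one universal phase.

Let $\Ninf=\mathbb N\cup\{\infty\}$, with the arithmetic of countable cardinals. Given a finite set $\Lab$ of unary predicates, a \emph{type} is a subset $t\subseteq\Lab$. The formula $t(x)$ says that $x$ satisfies exactly those predicates of $\Lab$ that are in $t$. The \emph{profile} of a countable structure is the vector $\mathbf n=(n_t)_t$, where $n_t\in\Ninf$ is the number of elements of type $t$.

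\begin{theorem}\label{thm:spec}
Given $\Lab$ and an objective constant-free sentence $\xi$, one can compute in exponential time an existential formula $\Spec_\xi(\mathbf n)$ over $(\Ninf,+,0,1)$ that defines the profiles of the countable models of $\xi$.
\end{theorem}

Results of this kind are known \citep{ph,kt,bkt}. We need the exponential bound together with infinite cardinalities, so Appendix~\ref{app:spec} gives a proof using their techniques.

Coding $\infty$ by $0$ and $n$ by $n+1$ translates sentences over $\Ninf$ into Presburger arithmetic in polynomial time, without changing the quantifier prefix. \citet{haase} proved that, for fixed $i\geq1$, the truth of Presburger sentences with $i+1$ quantifier blocks, the first existential, is decidable in alternating exponential time with $i$ phases, the first existential. Thus $\exists^*\forall^*$ sentences of exponential size can be evaluated in \NTwo, and $\exists^*\forall^*\exists^*$ sentences of exponential size in \STwo.

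\section{Satisfiability in Monodic MKNF over \Ctwo}\label{sec:sat}

This section proves the upper bounds, in three steps. Section~\ref{sec:saturated} shows that both an MKNF model and its competitors can be described by labelling the names with modal subformulae. Section~\ref{sec:perm} uses permutations to show that only the profile of a labelling matters. Section~\ref{sec:trans} assembles the arithmetic sentence. The following example accompanies the argument.

\begin{example}\label{ex}
Consider the conjunction of
\begin{align*}
&\forall x.(\K\mathit{Nurse}(x)\vee\K\neg\mathit{Nurse}(x)),\\
&\forall x.(\mathit{Duty}(x)\to\mathit{Nurse}(x)\wedge\exists^{=1}y.\mathit{Pair}(x,y)),\\
&\forall x.\forall y.(\mathit{Pair}(x,y)\to\mathit{Pair}(y,x)\wedge x\neq y\wedge\mathit{Duty}(x)),\\
&\forall x.(\K\mathit{Nurse}(x)\wedge\neg\A\neg\mathit{Duty}(x)\to\K\mathit{Duty}(x)).
\end{align*}
It is known who the nurses are, although none is mentioned. They work in pairs and are on duty by default. Every set $S\subseteq\Delta$ is the set of nurses in some MKNF model. If $|S|$ is even or infinite, all nurses are known to be on duty. If $|S|$ is odd, there is one model for each choice of a nurse who stays at home.
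\end{example}

\subsection{Saturated Sets of Worlds}\label{sec:saturated}

Fix a monodic sentence $\phi$ with modal subformulae $\theta_1,\dots,\theta_k$. Call $i$ a \emph{$\K$-index} if $\theta_i=\K\psi_i$ and an \emph{$\A$-index} if $\theta_i=\A\psi_i$. Let $\Lab$ consist of fresh unary predicates $E_1,\dots,E_k$, and a fresh unary predicate $C_c$ for each constant $c$. A \emph{labelling} $\lambda$ interprets $\Lab$ over $\Delta$, with $C_c^\lambda=\{c\}$. We write $I+\lambda$ for the expansion of a world $I$ by $\lambda$.

For a subformula $\psi$, obtain the objective formula $\psi^E$ as follows. Replace each outermost $\theta_i$ by $E_i(z)$ if it has the free variable $z$, and by $\exists x.E_i(x)$ if it is a sentence. Then remove constants, rewriting for instance $R(c,x)$ as $\exists y.(C_c(y)\wedge R(y,x))$, and equality atoms likewise. In $\psi_i^E(x)$ we take the free variable, if there is one, to be $x$, exchanging $x$ and $y$ where necessary.

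\begin{definition}
A labelling $\lambda$ is \emph{correct for} $(M,N)$ if, for every $i$,
\[
E_i^\lambda=\{\delta\in\Delta\mid J+\lambda\models\psi_i^E(\delta)\text{ for all }J\in O_i\},
\]
where $O_i=M$ for $\K$-indices and $O_i=N$ for $\A$-indices.
\end{definition}

\begin{lemma}\label{lem:label}
Every pair $(M,N)$ has exactly one correct labelling $\lambda$. For all worlds $I$, subformulae $\psi$ of $\phi$ and assignments, $(I,M,N)\models\psi$ iff $I+\lambda\models\psi^E$.
\end{lemma}
\begin{proof}
We use induction on subformulae. Apart from the fixed $C_c$, the formula $\psi_i^E$ mentions only labels of proper subformulae of $\theta_i$. Hence the equation for $i$ determines $E_i^\lambda$. By the induction hypothesis for $\psi_i$, this set is the extension of $\theta_i$. If $\theta_i$ is a sentence, it is $\Delta$ or $\emptyset$ according to its truth value. The other cases are immediate.
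\end{proof}

We now associate with a labelling the largest set of worlds that respects it:
\[
\chi:=\phi^E\wedge\bigwedge_{i\ \K\text{-index}}\forall x.(E_i(x)\to\psi_i^E(x)),
\qquad
W(\lambda):=\{I\mid I+\lambda\models\chi\}.
\]

\begin{lemma}\label{lem:sat}
Let $(M,N)\models\phi$ and let $\lambda$ be correct for $(M,N)$. Then $M\subseteq W(\lambda)$, the labelling $\lambda$ is correct for $(W(\lambda),N)$, and $(W(\lambda),N)\models\phi$.
\end{lemma}
\begin{proof}
The inclusion follows from Lemma~\ref{lem:label} and correctness. Let $i$ be a $\K$-index. If $\delta\in E_i^\lambda$, then $\psi_i^E(\delta)$ holds throughout $W(\lambda)$ by the definition of $\chi$. Otherwise it fails in a world of $M\subseteq W(\lambda)$. The equations for $\A$-indices do not involve the first component. So $\lambda$ is correct for $(W(\lambda),N)$. The last claim follows from Lemma~\ref{lem:label}, as $\phi^E$ is a conjunct of $\chi$.
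\end{proof}

\begin{theorem}\label{thm:char}
The MKNF models of $\phi$ are exactly the sets $W(\lambda)$ such that
\begin{enumerate}
\item[(M1)] $W(\lambda)\neq\emptyset$ and $\lambda$ is correct for $(W(\lambda),W(\lambda))$, and
\item[(M2)] there is no labelling $\lambda'$ with $W(\lambda')\supsetneq W(\lambda)$ that is correct for $(W(\lambda'),W(\lambda))$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $M$ be an MKNF model and let $\lambda$ be correct for $(M,M)$. Lemma~\ref{lem:sat} and maximality give $M=W(\lambda)$, so (M1) holds. A labelling $\lambda'$ violating (M2) would give $(W(\lambda'),M)\models\phi$ by Lemma~\ref{lem:label}, contrary to maximality.

Conversely, assume (M1) and (M2), and put $M=W(\lambda)$. Then $(M,M)\models\phi$ by Lemma~\ref{lem:label}. If $M'\supsetneq M$ and $(M',M)\models\phi$, then by Lemma~\ref{lem:sat} the labelling correct for $(M',M)$ violates (M2).
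\end{proof}

\subsection{One Witness per Type}\label{sec:perm}

Correctness asks for a separate counterexample world for each name outside $E_i^\lambda$. The next lemma reduces these infinitely many requirements to one per type. It is the permutational closure argument of \citet{gr}, applied to a set of worlds that is closed from the outset. Here $\mu$ interprets any finite set of fresh unary predicates over $\Delta$, and types and profiles refer to that set.

\begin{lemma}\label{lem:perm}
Let $\mu$ have profile $\mathbf n$. Let the sentence $\xi$ and the formula $\psi(x)$ be objective and constant-free, and put $W=\{I\mid I+\mu\models\xi\}$.
\begin{enumerate}
\item $W\neq\emptyset$ iff $\Spec_\xi(\mathbf n)$.
\item If $\delta$ has type $t$, then $I+\mu\not\models\psi(\delta)$ for some $I\in W$ iff $\Spec_{\xi\wedge\exists x.(t(x)\wedge\neg\psi(x))}(\mathbf n)$.
\end{enumerate}
\end{lemma}
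\begin{proof}
(1) If $I\in W$, then $I+\mu$ is a model of $\xi$ with profile $\mathbf n$. Conversely, any such model has a type-preserving bijection onto $\Delta$, which carries it to a structure of the form $I+\mu$.

(2) The direction from left to right follows from (1). For the converse, (1) gives some $I\in W$ and some $\delta'$ of type $t$ with $I+\mu\not\models\psi(\delta')$. The permutation $f$ exchanging $\delta$ and $\delta'$ preserves $\mu$. It is therefore an isomorphism from $I+\mu$ to $f(I)+\mu$. So $f(I)\in W$, and $\psi(\delta)$ fails in $f(I)+\mu$.
\end{proof}

For a predicate $F$ interpreted by $\mu$, define
\begin{align*}
\In[\xi,F,\psi](\mathbf n)&:=\neg\Spec_{\xi\wedge\exists x.(F(x)\wedge\neg\psi(x))}(\mathbf n),\\
\Out[\xi,F,\psi](\mathbf n)&:=\bigwedge_{t\not\ni F}\big(n_t=0\vee\Spec_{\xi\wedge\exists x.(t(x)\wedge\neg\psi(x))}(\mathbf n)\big).
\end{align*}
By Lemma~\ref{lem:perm}, $\In$ says that every element of $F^\mu$ satisfies $\psi$ throughout $W$, and $\Out$ says that no other element does. After renaming bound variables, $\In$ is universal and $\Out$ is existential.

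\begin{example}
An MKNF model in Example~\ref{ex} realises at most three types: non-nurses, $d$ nurses known to be on duty, and $e$ nurses assumed to be off duty. The $\In$ condition for $\A\neg\mathit{Duty}$ says that the $d$ nurses cannot be paired up together with a non-empty subset of the other $e$. Since the $d$ nurses can be paired up on their own, this leaves two cases: $d$ is even and $e\leq1$, or $d=\infty$ and $e=0$.
\end{example}

\subsection{Translating into Arithmetic}\label{sec:trans}

The profiles of labellings are defined by a quantifier-free formula $\mathrm{Adm}(\mathbf n)$. It says that $\sum_tn_t=\infty$, that each $C_c$ has exactly one element, and that the $C_c$ are pairwise disjoint. By Section~\ref{sec:perm}, a labelling with profile $\mathbf n$ satisfies (M1) iff
\[
\mathrm{Stable}(\mathbf n):=\Spec_\chi\wedge\bigwedge_{i}\big(\In[\chi,E_i,\psi_i^E]\wedge\Out[\chi,E_i,\psi_i^E]\big)
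\]
holds, where all conjuncts have the argument $\mathbf n$.

For (M2), write the second labelling $\lambda'$ with copies $E_i'$ of the $E_i$, and let $\chi'$ and $\psi_i^{E'}$ be the corresponding copies of $\chi$ and $\psi_i^E$. The pair $(\lambda,\lambda')$ has a profile $\mathbf n'$ over $\Lab\cup\{E'_1,\dots,E'_k\}$. Let $\mathrm{Ref}(\mathbf n',\mathbf n)$ say that $n_t=\sum_{t'\cap\Lab=t}n'_{t'}$ for all $t\subseteq\Lab$. Given $\lambda$ with profile $\mathbf n$, the solutions $\mathbf n'$ of $\mathrm{Ref}$ are exactly the profiles of the pairs $(\lambda,\lambda')$, since each type can be split into parts of the prescribed sizes. With argument $\mathbf n'$ throughout, put
\begin{align*}
\mathrm{Larger}(\mathbf n'):={}&\Spec_{\chi'\wedge\neg\chi}
\wedge\bigwedge_{i\ \K\text{-index}}\Out[\chi',E_i',\psi_i^{E'}]
\wedge\bigwedge_{i\ \A\text{-index}}\Out[\chi,E_i',\psi_i^{E'}]\\
&\wedge\neg\Spec_{\chi\wedge\neg\chi'}
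\wedge\bigwedge_{i\ \A\text{-index}}\In[\chi,E_i',\psi_i^{E'}].
\end{align*}
The two $\Spec$ conjuncts express $W(\lambda')\supsetneq W(\lambda)$. The others express that $\lambda'$ is correct for $(W(\lambda'),W(\lambda))$, because the $\In$ conditions for $\K$-indices are built into $\chi'$. Theorem~\ref{thm:char} now yields the translation.

\begin{theorem}\label{thm:trans}
The sentence $\phi$ is satisfiable iff the following is true over $\Ninf$:
\[
\exists\mathbf n.\Big(\mathrm{Adm}(\mathbf n)\wedge\mathrm{Stable}(\mathbf n)\wedge\forall\mathbf n'.\big(\mathrm{Ref}(\mathbf n',\mathbf n)\to\neg\mathrm{Larger}(\mathbf n')\big)\Big).\tag{$*$}
\]
\end{theorem}

\begin{corollary}\label{cor:upper}
Satisfiability of monodic sentences is in \STwo. For those that are flat or autoepistemic, it is in \NTwo.
\end{corollary}
\begin{proof}
The sentence $(*)$ contains exponentially many formulae $\Spec_\xi$, each for a $\xi$ of polynomial size. So it is computable in exponential time. Both $\mathrm{Stable}$ and $\mathrm{Larger}$ are conjunctions of an existential and a universal formula. Hence $(*)$ has an $\exists^*\forall^*\exists^*$ prenex form, which gives the first claim.

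If $\phi$ is autoepistemic, the labelling correct for $(M',M)$ does not depend on $M'$. Under (M1), any $\lambda'$ as in (M2) would thus equal $\lambda$. So (M2) can be dropped, leaving an $\exists^*\forall^*$ sentence.

If $\phi$ is flat, replace the second line of $\mathrm{Larger}$ by the quantifier-free condition on $\mathbf n'$ that $E_i'\subseteq E_i$ for $\K$-indices and $E_i'=E_i$ for $\A$-indices. Under (M1), this does not change the meaning. Indeed, all $\psi_i$ are objective, so a labelling violating (M2) meets the new condition. Conversely, assume the new condition and the first line. Then $W(\lambda')\neq\emptyset$. As $\phi^{E'}$ mentions only labels, it is true in every world. The inclusions $E_i'\subseteq E_i$ then give $W(\lambda)\subseteq W(\lambda')$, and the omitted $\In$ conditions follow from (M1). Now $\mathrm{Larger}$ is existential, so $(*)$ has an $\exists^*\forall^*$ prenex form.
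\end{proof}

Only $\mathrm{Adm}$ depends on $\Delta$ being infinite. The same upper bounds therefore hold for satisfiability over some finite set of names. If counting quantifiers are written in binary, expanding them costs one further exponential.

\section{Application to Ontology Languages}\label{sec:dl}

We assume familiarity with DLs. The \emph{monodic MKNF extension} of a DL admits $\K C$ and $\A C$ as concepts, with arbitrary nesting, on both sides of concept inclusions and in assertions. Roles and role axioms contain no modal operators. The semantics extends the standard first-order translation: if $C$ becomes $C(z)$, then $\K C$ becomes $\K C(z)$, and likewise for $\A$.

For $\mathcal{ALCOIQ}$, also with $\mathsf{Self}$ and Boolean role constructors, this translation produces a monodic two-variable sentence of polynomial size. So Corollary~\ref{cor:upper} applies directly. Two further features are needed for OWL.

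\subsection{Adding Role Chains}

Role chain axioms need more than two variables. We use their elimination by \citet{kazakov}, in the following form. From a \SROIQ{} ontology one can compute in exponential time a \Ctwo{} sentence such that the two have the same models, when these are restricted to the domain and the concept names of the ontology.

\begin{theorem}\label{thm:sroiq}
Satisfiability in the monodic MKNF extension of \SROIQ{} is decidable in elementary time.
\end{theorem}
\begin{proof}
Section~\ref{sec:sat} uses the bound on variables only to obtain the formulae $\Spec_\xi$. Let $\rho$ be the conjunction of the role axioms, so that $\chi=\rho\wedge\chi_0$ and $\chi'=\rho\wedge\chi'_0$. Then $\chi'\wedge\neg\chi$ is equivalent to $\rho\wedge\chi_0'\wedge\neg\chi_0$, and symmetrically for $\chi\wedge\neg\chi'$. Assertions are concept inclusions over the labels $C_c$. Thus every $\xi$ needed for $(*)$ is equivalent to the conjunction of $\rho$ with a Boolean combination of concept inclusions.

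Put this combination into disjunctive normal form, and witness each negated inclusion by a fresh individual, without any distinctness assumption. Every disjunct becomes a \SROIQ{} ontology. Eliminating role chains preserves its profiles, so Theorem~\ref{thm:spec} applies. We take $\Spec_\xi$ to be the disjunction of the results.
\end{proof}

\subsection{Dropping Unique Names}

OWL allows distinct names to denote the same object. \citet{mr} accommodate this by reading equality as a congruence that may vary between worlds. Equivalently, a world is a structure $\mathfrak B$ together with a surjection $h$ from $\Delta$ onto its domain, taken up to isomorphism. Variables still range over names. Atoms are evaluated on their $h$-images, and $\exists^{\geq k}$ asks for $k$ witnesses with distinct images.

\begin{theorem}\label{thm:cong}
Under the congruence semantics, satisfiability is decidable in elementary time for monodic sentences and for the monodic MKNF extension of \SROIQ.
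\end{theorem}
\begin{proof}
Section~\ref{sec:saturated} is unchanged, with labels evaluated on names. Permutations act on worlds by composition with $h$. So it suffices to supply formulae $\Spec_\xi$ satisfying Lemma~\ref{lem:perm}(1); part (2) then follows as before.

Introduce a predicate $U_t$ for the $h$-image of the names of type $t$. For types $t,t'$, define $\psi^{t,t'}$ by recursion on $\psi$. Label atoms on $x$ and $y$ become truth values according to $t$ and $t'$. Other atoms and Boolean connectives are kept. Finally,
\[
(\exists^{\geq k}y.\psi)^{t,t'}:=\exists^{\geq k}y.\bigvee_{t''}\big(U_{t''}(y)\wedge\psi^{t,t''}\big),
\]
and symmetrically for $x$. By induction, $\psi$ holds of names $\delta,\delta'$ with types $t,t'$ iff $\psi^{t,t'}$ holds of $h(\delta),h(\delta')$ in $\mathfrak B$.

A surjection with prescribed images $U_t$ exists iff these sets cover the domain, $|U_t|\leq n_t$ for all $t$, and $U_t\neq\emptyset$ whenever $n_t>0$. These are existential conditions on $\mathbf n$ and the profile of $\mathfrak B$ over the $U_t$. Theorem~\ref{thm:spec}, applied to the translation of $\xi$, therefore gives the required formula. The translation maps concepts to concepts and does not affect role axioms, so it combines with the proof of Theorem~\ref{thm:sroiq}.
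\end{proof}

Lemma~\ref{lem:ent} extends both theorems to the entailment of concept assertions and inclusions, which may themselves be modal. For an inclusion $C\sqsubseteq D$, the added conjunct is $\exists x.\neg\A(\neg C\sqcup D)^{\A}(x)$, and its reduct is again a negated concept inclusion.

\section{The Price of Counting and of Modal Roles}\label{sec:hard}

We return to the semantics of Section~\ref{sec:prelim} and show that our results cannot be improved in two respects. The bounds of Corollary~\ref{cor:upper} are tight, and decidability fails once a binary predicate may be modalised.

\subsection{Matching Lower Bounds}

Let $L$ be a language in \NTwo{} or in \STwo, and let $w$ be an input. Call a conjunction of at most three literals a \emph{pattern}. We use propositional variables $X_i,Y_i$ for $i<2^\ell$, with $\ell$ exponential in $|w|$. The Cook--Levin construction gives sets $D_0,D_1$ of patterns, with membership decidable in time exponential in $|w|$, as follows.
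\begin{itemize}
\item For $L\in\NTwo$, the set $D_0$ consists of the negated clauses describing an accepting computation. It uses only the $X_i$. Then $w\in L$ iff some assignment falsifies all of $D_0$.
\item For $L\in\STwo$, the $X_i$ hold the existential guesses. The $Y_i$ hold the universal guesses and the computation table. The set $D_1$ consists of the negated clauses describing a rejecting computation, and $D_0=\emptyset$. Then $w\in L$ iff there is an assignment to the $X_i$ such that every assignment to the $Y_i$ satisfies a pattern in $D_1$.
\end{itemize}

We code assignments by residues, as in the lower bounds for Presburger arithmetic of \citet{graedel} and \citet{haase}. By a theorem of \citet{ingham}, there is $i_0$ such that for every $i\geq0$ some prime $q$ satisfies $(i+i_0)^3\leq q<(i+i_0+1)^3$. Call every such prime an \emph{address} of $i$.

A \emph{reading} of $n\in\Ninf$ is a pair $(q,r)$, where $q$ is an address of some $i<2^\ell$, $r<q$, and $n=qu+r$ for some $u\in\Ninf$. It gives the $i$th variable the value true if $r=0$, and false otherwise. Call $n$ \emph{ambiguous} if two of its readings give one variable different values. In particular, $\infty$ is ambiguous. An unambiguous number codes an assignment, and by the Chinese remainder theorem every assignment has a code. Let $a$ be read for the $X_i$ and $b$ for the $Y_i$, and define
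\begin{itemize}
\item $\Bad(a)$: $a$ is ambiguous, or readings of $a$ satisfy a pattern in $D_0$;
\item $\Good(a,b)$: $b$ is ambiguous, or readings of $a$ and $b$ satisfy a pattern in $D_1$.
\end{itemize}
With $a,b$ ranging over $\Ninf$, we obtain
\begin{align}
w\in L&\iff\exists a.\neg\Bad(a)&&\text{for }L\in\NTwo,\label{eq:one}\\
w\in L&\iff\exists a.(\neg\Bad(a)\wedge\forall b.\Good(a,b))&&\text{for }L\in\STwo.\label{eq:two}
\end{align}

A single world can certify either condition. This is proved in Appendix~\ref{app:tests}.

\begin{lemma}\label{lem:tests}
From $w$ one can compute in polynomial time objective sentences $G_0$ and $G_1$, with distinguished unary predicates $P,Q$ and with $Q$ absent from $G_0$, such that for all $S,B\subseteq\Delta$:
\begin{enumerate}
\item some world with $P=S$ satisfies $G_0$ iff $\Bad(|S|)$;
\item some world with $P=S$ and $Q=B$ satisfies $G_1$ iff $\Good(|S|,|B|)$.
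\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:complete}
Satisfiability of monodic sentences is \STwo-complete, and hardness needs no nested modal operators. It is \NTwo-complete for flat monodic sentences, for open default theories, and for autoepistemic monodic sentences.
\end{theorem}
\begin{proof}
The upper bounds are Corollary~\ref{cor:upper}.

Let $L\in\NTwo$. Consider the autoepistemic sentence
\[
\forall x.(P(x)\leftrightarrow\A P(x))\wedge\A\neg G_0,
\]
and the theory with a tautological $\omega$ and the three defaults
\[
\top:P(x)/P(x),\qquad\top:\neg P(x)/\neg P(x),\qquad\top:G_0/\bot.
\]
In both cases, $(M,M)$ is a satisfying pair iff $P$ has one extension $S$ throughout $M$ and no world of $M$ satisfies $G_0$. For such $M$, a superset $M'$ gives a satisfying pair $(M',M)$ iff $P=S$ throughout $M'$. So the MKNF models are the sets of all worlds with $P=S$, for those $S$ with $\neg\Bad(|S|)$. Now apply \eqref{eq:one}.

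For $L\in\STwo$ we use a saturation argument in the style of \citet{eg}. Let $G_1^{\K}$ result from $G_1$ by replacing each atom $Q(z)$ with $\K Q(z)$, and let $\phi$ be
\[
\forall x.(\K P(x)\vee\K\neg P(x))\;\wedge\;\A(\neg G_0\wedge\forall x.Q(x))\;\wedge\;(\forall x.\K Q(x)\vee\neg G_1^{\K}).
\]
Let $M_S$ be the set of all worlds with $P=S$ and $Q=\Delta$. If $M$ is an MKNF model of $\phi$, the first two conjuncts give $M\subseteq M_S$ for some $S$. Then $(M_S,M)\models\phi$, so $M=M_S$. By Lemma~\ref{lem:tests}, $(M_S,M_S)\models\phi$ iff $\neg\Bad(|S|)$. Assuming the latter, we show that $M_S$ is maximal iff $\Good(|S|,b)$ for all $b$.

Suppose $M'\supsetneq M_S$ and $(M',M_S)\models\phi$. By the first conjunct, $P=S$ throughout $M'$. Hence the extension $B$ of $\K Q$ is not $\Delta$. By the third conjunct, $G_1^{\K}$ fails in every world of $M_S$. These worlds realise all interpretations of the predicates other than $P$ and $Q$, so $\neg\Good(|S|,|B|)$.

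Conversely, suppose $\neg\Good(|S|,b)$. Choose $B\subsetneq\Delta$ of size $b$, and let $M'$ consist of all worlds with $P=S$ and $Q\supseteq B$. Then $M'\supsetneq M_S$, the extension of $\K Q$ is $B$, and $(M',M_S)\models\phi$.

By \eqref{eq:two}, $\phi$ is satisfiable iff $w\in L$.
\end{proof}

Entailment of objective sentences is complete for the complementary classes. This follows from Lemma~\ref{lem:ent}, since unsatisfiability is entailment of $\bot$.

\subsection{One Modal Role Causes Undecidability}

The logic \ALCK{} also admits the roles $\K R$ and $\A R$. For example, $\exists\K R.C$ stands for $\exists y.(\K R(x,y)\wedge C(y))$, which is not monodic. The next result parallels the undecidability of circumscription with minimised roles \citep{blw}.

\begin{theorem}\label{thm:undec}
Satisfiability of \ALCK{} TBoxes is undecidable, even with a single role name.
\end{theorem}
\begin{proof}
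Given a finite set $\mathcal T$ of tiles and relations $H,V\subseteq\mathcal T^2$, it is undecidable whether $\mathbb N\times\mathbb N$ can be tiled with horizontal neighbours in $H$ and vertical neighbours in $V$ \citep{berger}. We use the tiles as concept names, together with $B$ and $P$. As in \citet{gr}, one role serves both directions, and a marker $B$ for even rows tells them apart. With $S$ ranging over $B$ and $\neg B$, the TBox consists of
\begin{align}
\top&\sqsubseteq\K D\sqcup\K\neg D&&\text{for }D\in\mathcal T\cup\{B\},\label{t1}\\
\top&\sqsubseteq\exists\K R.B\sqcap\exists\K R.\neg B\sqcap\textstyle\bigsqcup_{T\in\mathcal T}T,\label{t2}\\
S\sqcap T&\sqsubseteq\forall\K R.\neg(S\sqcap T')&&\text{for }(T,T')\notin H,\label{t3}\\
S\sqcap T&\sqsubseteq\forall\K R.\neg(\neg S\sqcap T')&&\text{for }(T,T')\notin V,\label{t4}
\end{align}
and
\begin{equation}
S\sqsubseteq\A\big(\neg\exists\K R.(S\sqcap\exists\K R.(\neg S\sqcap P))\sqcup\forall\K R.(S\sqcup\forall\K R.(S\sqcup P))\big).\label{t5}
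\end{equation}

Suppose a tiling exists, and identify $\Delta$ with $\mathbb N\times\mathbb N$. Let $M$ consist of all worlds in which the tiles follow the tiling, $B$ is the set of points in even rows, and $R$ contains all edges to right and upper neighbours. Then $\K R$ consists of exactly these edges, and $(M,M)$ satisfies the TBox. Let $M'\supseteq M$ be such that $(M',M)$ satisfies it too. By \eqref{t1}, the tiles and $B$ keep their extensions throughout $M'$. The extension of $\K R$ can only shrink, and by \eqref{t2} it retains both edges at each point. Hence $M'=M$, and $M$ is an MKNF model.

Conversely, let $M$ be an MKNF model. By \eqref{t1}, the tiles and $B$ have the same extensions in all its worlds. Call a $\K R$-successor of $\delta$ a \emph{right} successor if it agrees with $\delta$ on $B$, and an \emph{upper} successor otherwise. By \eqref{t2}, both kinds exist.

Let $M'$ be the closure of $M$ under arbitrary changes of $P$. This preserves $\K R$, and $P$ occurs only under $\A$. So $(M',M)$ satisfies the TBox, and $M'=M$. In particular, every singleton is the extension of $P$ in some world of $M$. Axiom \eqref{t5} then says that any upper successor of a right successor of $\delta$ equals any right successor of an upper successor of $\delta$.

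Choose $g(0,0)$ arbitrarily. Let $g(i+1,0)$ be a right successor of $g(i,0)$, and let $g(i,j+1)$ be an upper successor of $g(i,j)$. By induction on $j$, the equality just shown makes $g(i+1,j)$ a right successor of $g(i,j)$ for all $i,j$. Assign to $(i,j)$ any tile containing $g(i,j)$. By \eqref{t3} and \eqref{t4}, this is a tiling.
\end{proof}

\section{Conclusions and Future Work}

Monodic MKNF over \Ctwo{} is decidable and \STwo-complete, and open defaults and only-knowing over \Ctwo{} are \NTwo-complete. Defaults and epistemic operators on concepts can therefore be added to \SROIQ{} without restricting them to named individuals. One modal role already makes $\mathcal{ALC}$ undecidable.

Our tight bounds are for \Ctwo{} with numbers in unary. The exact complexity for binary numbers, for individual DLs and under the congruence semantics is not determined here. The decidable class of \citet{dnr} permits some modal roles and is incomparable with ours, so a common decidable extension would be of interest.

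\appendix

\section{Proof of Theorem~\ref{thm:spec}}\label{app:spec}

The proof combines the kings of \citet{gkv} with the star types and colourings of \citet{ph}.

\paragraph{Normal form.}
Working from the inside out, replace each subformula $\exists^{\geq k}y.\psi$, with $\psi$ quantifier-free, by $F(x)$ for a fresh predicate $F$. Treat quantification over $x$ symmetrically. Introduce fresh binary predicates $g_1,\dots,g_k$, required to be graphs of total functions, and add the universal closures of
\begin{align*}
F(x)\wedge g_j(x,y)&\to\psi\wedge\textstyle\bigwedge_{j'\neq j}\neg g_{j'}(x,y)\qquad(1\leq j\leq k),\\
\neg F(x)\wedge\psi&\to\textstyle\bigvee_{j<k}g_j(x,y).
\end{align*}
These force $F$ to have its intended extension, and they can be satisfied when it does. So $\xi$ has the same profiles as a sentence $\forall x.\forall y.\beta$ of polynomial size, where $\beta$ is quantifier-free and certain predicates $f_1,\dots,f_m$, with $m\geq1$, must be graphs of total functions.

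A \emph{1-type} is a complete atomic description of an element, including its labels from $\Lab$. A \emph{2-type} is such a description of an ordered pair of distinct elements, and $\pi^{-1}$ is the reverse of $\pi$. They are \emph{allowed} if they satisfy $\beta(x,x)$ and $\beta(x,y)\wedge\beta(y,x)$, respectively. An element $a$ \emph{points to} $b\neq a$ if $f_h(a,b)$ for some $h$. A pair, or its 2-type, is \emph{mutual} if each member points to the other, \emph{one-way} if exactly one does, and \emph{silent} otherwise. Two 1-types are \emph{compatible} if an allowed silent 2-type connects them.

\paragraph{The formula.}
Let $\nu$ be the number of 1-types and put $\kappa=2m+2$. A \emph{shade} is a pair of an allowed 1-type and a number $j\leq m^2+(m+1)^2\kappa\nu$. A \emph{star} $\sigma$ consists of a shade $s$ and at most $m$ \emph{arrows} $(s',\pi)$, subject to three conditions.
\begin{itemize}
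\item The target shades $s'$ are pairwise distinct and differ from $s$.
\item Each $\pi$ is an allowed 2-type, leading from the 1-type of $s$ to that of $s'$, in which $x$ points to $y$.
\item For each $h$, either the 1-type of $s$ contains $f_h(x,x)$ and no arrow contains $f_h(x,y)$, or it does not and exactly one arrow contains $f_h(x,y)$.
\end{itemize}
There are exponentially many stars. Take a variable $v_\sigma$ for each, and let $u_s$ be the sum of the $v_\sigma$ for stars of shade $s$. The formula $\Spec_\xi(\mathbf n)$ asserts that there are values $v_\sigma$, not all zero, with the following properties.
\begin{enumerate}
\item[(C1)] For mutual $\pi$ and $s\neq s'$, the sum of $v_\sigma$ over stars of shade $s$ with arrow $(s',\pi)$ equals the sum over stars of shade $s'$ with arrow $(s,\pi^{-1})$.
\item[(C2)] If $v_\sigma>0$, and $\sigma$ has shade $s$ and a one-way arrow to $s'$, then $u_{s'}=1$, and $v_{\sigma'}=0$ for all stars $\sigma'$ of shade $s'$ with an arrow to $s$.
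\item[(C3)] Let $\sigma,\sigma'$ have shades $s,s'$ with incompatible 1-types. Suppose $v_\sigma,v_{\sigma'}>0$, with $v_\sigma\geq2$ if $\sigma=\sigma'$. Then $\sigma$ has an arrow to $s'$ and $u_{s'}=1$, or $\sigma'$ has an arrow to $s$ and $u_s=1$.
\item[(C4)] Each $n_t$ is the sum of the $v_\sigma$ over stars whose 1-type has the labels $t$.
\end{enumerate}
This formula is existential and computable in exponential time.

\paragraph{From solutions to models.}
Create $v_\sigma$ elements with star $\sigma$. Match the mutual arrows by bijections, using (C1). Direct each one-way arrow to the unique element of its target shade, using (C2). Give each pair joined in this way the 2-type of the arrow.

No element is joined to itself, since targets differ from its own shade. No pair is joined twice: an element has at most one arrow to each shade, and by (C2) the target of a one-way arrow has no arrow back to the shade of its source. By (C3), any two elements not yet joined have compatible 1-types. Give them an allowed silent 2-type.

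All types used are allowed. Each element points exactly to the targets of its arrows, so the $f_h$ are total functions. By (C4), the model has profile $\mathbf n$.

\paragraph{From models to solutions.}
Take a countable model. Choose $\kappa$ elements of each 1-type, or all of them if there are fewer, and call them \emph{kings}. Let $K_0$ be the set of kings. Obtain $K_{i+1}$ from $K_i$ by adding all elements to which members of $K_i$ point. Then $|K_2|\leq(m+1)^2\kappa\nu$.

Any two 1-types realised by non-kings are compatible. Each has $\kappa$ kings. If the types differ, at most $2m\kappa<\kappa^2$ pairs of these kings are non-silent. If they coincide, at most $m\kappa<\binom{\kappa}{2}$ are.

We now redirect arrows. For every one-way pair from some $a\notin K_1$ to some $b\notin K_0$, choose a king $b^*$ with the 1-type of $b$ to which $a$ does not point. For fixed $a$, these kings can be chosen distinct, since $\kappa\geq2m$. No king points to $a$, so $(a,b^*)$ is silent. Give it the 2-type of $(a,b)$, and give $(a,b)$ an allowed silent 2-type. These changes affect distinct pairs, so we can make them simultaneously. The result is a model with the same 1-types and the same sets $K_i$. In it, every one-way pair starts in $K_1$ or ends in $K_0$, and so ends in $K_2$.

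Give the elements of $K_2$ pairwise distinct numbers above $m^2$. The graph of mutual pairs has degree at most $m$. So we can number the other elements from $0$ to $m^2$ in such a way that elements at distance one or two in this graph get different numbers. Every element now has a shade, and the elements it points to define a star. Let $v_\sigma$ count the elements with star $\sigma$.

Conditions (C1) and (C4) are immediate. For (C2), consider a one-way pair from $a$ to $b$. The shade of $b\in K_2$ is unique. If $a\in K_1$, its shade is unique too, and $b$ does not point to $a$. Otherwise $b$ is a king and points only into $K_1$, where the shade of $a$ does not occur.

For (C3), take distinct elements with incompatible 1-types. Their pair is not silent, and one of them is a king. If the pair is one-way, its target has a unique shade. If it is mutual, the other element points to the king, whose shade is unique. \qed

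\section{Proof of Lemma~\ref{lem:tests}}\label{app:tests}

The condition $\Good(a,b)$ says that there are pairs $(q_j,r_j)$ for $1\leq j\leq6$ with two properties.
\begin{enumerate}
\item[(a)] There are $u_j\in\Ninf$ with $a=q_ju_j+r_j$ for $j\leq3$, and $b=q_ju_j+r_j$ for $j>3$.
\item[(b)] Each $q_j$ is an address of an index below $2^\ell$, and $r_j<q_j$. The values these pairs give to the variables either conflict on some $Y_i$ or satisfy a pattern in $D_1$.
\end{enumerate}
Unneeded pairs can be filled with arbitrary readings. The numbers $q_j,r_j$ have $O(\ell)$ bits. Since primality is decidable in polynomial time \citep{aks}, property (b) can be checked in time exponential in $|w|$. The condition $\Bad(a)$ has the same form with three pairs, so we only construct $G_1$.

\paragraph{Checking (b).}
Choose $s$, polynomial in $|w|$, such that a deterministic one-tape machine checks (b) within $2^s$ steps and cells. Its input is written on parallel tracks: cell $i$ holds the $i$th letter of $w$, if any, and bit $i$ of each of the twelve numbers.

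We use the standard two-variable encoding of such computations \citep{fuerer}. Unary predicates give each element two $s$-bit numbers, its \emph{index} and its \emph{row}. Equality and succession of these numbers for $x$ and $y$ are quantifier-free formulae of polynomial size. A sentence of polynomial size says that a predicate $\mathit{Cell}$ contains exactly one element for each index and row, and that these elements carry an accepting computation with $w$ on the first track. Its models thus record in row $0$ precisely the tuples satisfying (b). For each of the twelve numbers $q$, the formula
\[
\mathit{Bit}_q(x):=\exists y.(y\text{ is a cell in row }0\text{ with the index of }x\text{ and with bit }1\text{ on the track of }q)
\]
reads the bit of $q$ at the index of $x$.

\paragraph{Checking (a).}
With $\exists^{=1}$, a sentence of polynomial size can say that a fresh binary predicate is a bijection between two definable sets. It can also require the bijection to keep the index, or to increase it by one. For each pair $(q,r)$, take fresh, pairwise disjoint unary predicates $U,Z^0,Z^1,Z^2,Z^3$. Let $Z$ be the union of the $Z^j$, and assert bijections
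\begin{enumerate}
\item from the $U$-elements of non-maximal index onto the $U$-elements of positive index, increasing the index;
\item from each of $Z^0$ and $Z^1$ onto the $Z$-elements of positive index, increasing the index;
\item from $Z^2$ onto the $U$-elements satisfying $\mathit{Bit}_q$, keeping the index;
\item from $Z^3$ onto the cells in row $0$ satisfying $\mathit{Bit}_r$, keeping the index;
\item from the $Z$-elements of index $0$ onto $P$ for the first three pairs, and onto $Q$ for the others.
\end{enumerate}
Let $G_1$ be the conjunction of all these sentences.

In a model of $G_1$, the first bijection gives $U$ the same number $u$ of elements at every index. Let $z_i$ be the number of $Z$-elements of index $i$, with $z_{2^s}=0$. The next three items give
\[
z_i=2z_{i+1}+q[i]\,u+r[i],
\]
where $q[i]$ and $r[i]$ denote bits. Hence $z_0=qu+r$ in $\Ninf$, and the last bijection yields (a).

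Conversely, suppose (a) and (b) hold for $a=|S|$ and $b=|B|$. The recurrence prescribes a countable size for each auxiliary set at each index. Since $\Delta$ is infinite, we can choose these sets and the cells pairwise disjoint. They may overlap $S$ and $B$, because the last bijection ignores indices in $P$ and $Q$. All required bijections then exist, so some world with $P=S$ and $Q=B$ satisfies $G_1$. \qed

\end{document}
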